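# The Exact Throughput-Key Region for Covert Communication Over a Compound Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter and a receiver share a key and know the state of a two-state compound channel. They must communicate while keeping the two possible output distributions within total variation distance $\delta$. Salehkalaibar, Yassaee and Tan gave an inner bound on the throughput-key region, and showed that it yields the optimal throughput in special cases when the key is unlimited. We prove that their inner bound is the exact region, for all finite alphabets, all key throughputs and every maximum error probability below one. We also remove the absolute continuity assumption and find the exact region when the message length grows as $\sqrt n\log n$. For an unrestricted key, we obtain the optimal throughput of every pair of discrete memoryless channels. Finally, we characterize the square-root region for any finite number of states, allowing continuous outputs and a separate channel to the adversary.

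## I. Introduction

In covert communication, the channel output must resemble the output of an idle transmitter. This limits the message to $O(\sqrt n)$ bits in $n$ channel uses [3]–[5]. The problem is by now well understood: the first- and second-order terms under total variation are known [6], [7], and so is the tradeoff with the key under relative entropy [5], [8]. All these converses compare the output of the code with a fixed product distribution.

Salehkalaibar, Yassaee and Tan [1] proposed hiding the *state* $s\in\{1,2\}$ of a compound channel instead. The output distributions $Q_1^n$ and $Q_2^n$ in the two states must then be close to each other, and the code designer controls both. Theorem 1 of [1] is an inner bound on the throughput-key region. The accompanying converse assumes a binary input, an unlimited key, vanishing error and a correlation condition. It is shown to be tight when, in addition, two divergences are equal. The later version with Ahmadipour [2] is the closest work that we know of. It has the same inner bound, and its converse again concerns the throughput with a long key and is tight in special cases. Wang and Wornell [9] study related state-hiding problems at positive rates.

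This paper closes the gap. We couple the two states so that their outputs are *identical* with probability at least $1-\delta$, and ask which pairs of codewords can explain a common output. The types of such a pair must nearly satisfy a system of linear inequalities, one of which involves the key. A separating hyperplane then bounds the probability of the coupling event.

The achievability proofs follow the random coding and resolvability scheme of [1], [5]. The new work lies in the converses, which borrow four ideas:

- Linear tests with a Gaussian approximation are used in [1], [6].
- Testing between convex sets through their nearest points is classical; see [11].
- Polyanskiy and Verdú [10] obtain converses from variance bounds on the information density of a code. We need a version whose error depends on the Hamming diameter of the code instead of its length.
- Lemma 5 is a Hellinger process argument in the spirit of [12].

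### A. Contributions

- We determine the throughput-key region, with a strong converse and without absolute continuity (Theorem 1). In particular, the inner bound of [1], [2] is always tight (Corollary 1).
- We determine the optimal throughput of every two-state discrete memoryless channel (DMC) with an unrestricted key (Proposition 1 and Theorem 2).
- We extend the square-root region to several states, general outputs and a separate adversary channel (Theorem 3). With three states, mixing codewords of different types can be strictly necessary.
- We solve the Gaussian example and the $\sqrt n\log n$ example of [1].

### B. Notation

Logarithms are natural. The point mass at $x$ is $\mathbf 1_x$, the output distribution of a channel $W$ with input $P$ is $PW$, and $P^{\times n}$ is a product distribution. For a nonnegative vector $\gamma$, $|\gamma|$ is the sum of its entries. With $\Phi$ the standard normal distribution function, we put
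$$d\triangleq 2\Phi^{-1}\Big(\frac{1+\delta}{2}\Big),\qquad \omega\triangleq\log\log n .$$
The letter $C$ denotes a constant independent of $n$, which may change from line to line. All $o(\cdot)$ and $O(\cdot)$ bounds are deterministic.

### C. Organization

Section II gives the model and the basic tools. Section III contains the main results and examples, and Section IV concludes. The remaining proofs are in the appendices.

## II. Covert Communication over a Compound Channel

### A. System Model

In state $s\in\{1,2\}$ the channel is a DMC $W_s$ from $\mathcal X_s$ to $\mathcal Y$. Inputs with identical rows can be merged, so we assume that the rows of each $W_s$ are distinct. Then $I(P,W_s)=0$ only for deterministic $P$.

A code has $M$ messages and $K$ keys. The *index* $U=(\text{message},\text{key})$ is uniform. In state $s$ the transmitter sends $X^n=f_s(U)$, where $f_s$ is deterministic. The receiver knows the state and the key. The adversary observes $Y^n$, whose distribution is $Q_s^n$.

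Let $\mathcal P\triangleq\{(P_1,P_2):P_1W_1=P_2W_2\}$. This set is convex. Hence, after relabeling, exactly one of the four cases of [1] occurs.

*Case 1:* Some pair in $\mathcal P$ has two non-deterministic members.

*Case 2:* $\mathcal P=\{(\mathbf 1_0,\mathbf 1_0)\}$. The input $0$ is called the off-symbol.

*Case 3:* Every pair in $\mathcal P$ has $P_1=\mathbf 1_0$, and some pair has a non-deterministic $P_2$.

*Case 4:* $\mathcal P$ is empty.

### B. Covertness Criterion

Throughout, $\epsilon,\delta\in(0,1)$ are fixed.

**Definition 1.** A code is an $(\epsilon,\delta)$-code if $d_{\rm TV}(Q_1^n,Q_2^n)\le\delta$ and the error probability is at most $\epsilon$ for every state, key and message. A pair $(L,L_K)\in[0,\infty)^2$ is *achievable at scale* $(a_n,b_n)$ if there are $(\epsilon,\delta)$-codes for all large $n$ with
$$\liminf_{n\to\infty}\frac{\log M}{a_n}\ge L,\qquad \limsup_{n\to\infty}\frac{\log K}{b_n}\le L_K .$$
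The largest $M$ of an $(\epsilon,\delta)$-code with unrestricted $K$ is denoted by $M^*_n$.

The achievable region is closed, by a diagonal argument. At scale $(\sqrt n,\sqrt n)$ it is the region $\mathcal L^*_{\rm TV}(\epsilon,\delta)$ of [1].

### C. Basic Results

The first lemma is a standard coding result for a single state. It allows the adversary to have its own channel $V$, and the outputs to be arbitrary. Until Section III-C we take $V=W$. For an input distribution $P_n$, let $\imath_W$ be the single-letter information density, and put
$$\Delta_W\triangleq\big(1+\sqrt{n\operatorname{Var}\imath_W}\big)\log n .$$

**Lemma 1.** Let $\alpha=(\log n)^{-1/2}$, and suppose that
$$\log M\le\max\{0,\;nI(P_n,W)-2\Delta_W\},\qquad \log MK\ge nI(P_n,V)+2\Delta_V .$$
For large $n$ there is a code with $\lceil(1-\alpha)M\rceil$ messages, $\lceil(1-\alpha)K\rceil$ keys and maximum error at most $\alpha$, whose output at the adversary is within total variation $3\alpha$ of $(P_nV)^{\times n}$.

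*Proof:* See Appendix A. ∎

The second lemma is the main converse tool. Its reference distribution $R$ need not be a product.

**Lemma 2.** Consider a code for a DMC $W$ with maximum error at most $\epsilon$. Let $\mathcal C$ be a set of indices whose codewords have pairwise Hamming distances at most $D$, where $D\ge1$. For every distribution $R$ on $\mathcal Y^n$,
$$\mathbb P\Big(U\in\mathcal C,\ \log\frac{W^n(Y^n|X^n)}{R(Y^n)}<\log M-\sqrt D\log^2n\Big)=O\Big(\frac1{\log^2n}\Big),$$
uniformly in the code, $\mathcal C$, $D$ and $R$.

*Proof:* See Appendix B. ∎

*The coupling.* Given an $(\epsilon,\delta)$-code, draw $(Y_1^n,Y_2^n)$ from a maximal coupling of $Q_1^n$ and $Q_2^n$. Then draw $U_s$ from its conditional distribution given $Y_s^n$ in state $s$, and let $X_s^n=f_s(U_s)$. Each triple $(U_s,X_s^n,Y_s^n)$ has its true distribution. The two outputs take a common value $Y^n$ on an event $\mathcal E$ with $\mathbb P(\mathcal E)\ge1-\delta$.

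We say that a statement holds *on the overlap* if the probability that $\mathcal E$ occurs and the statement fails tends to zero. Finitely many such statements hold together with probability at least $1-\delta-o(1)$.

Apply Lemma 2 in state $s$ with $R=Q_t^n$, where $t$ is the other state. Since $Q_t^n(Y^n)\ge W_t^n(Y^n|X_t^n)/(MK)$, the term $\log M$ cancels. Thus, if $\mathcal C_1$ and $\mathcal C_2$ have diameter at most $D$, then on the overlap
$$U_1\in\mathcal C_1,\ U_2\in\mathcal C_2\quad\Longrightarrow\quad\Big|\log\frac{W_1^n(Y^n|X_1^n)}{W_2^n(Y^n|X_2^n)}\Big|\le\log K+\sqrt D\log^2n. \tag{1}$$
This inequality yields the lower bounds on the key. Its first consequence is the region at the linear scale.

**Proposition 1.** For every pair of DMCs, the region at scale $(n,n)$ is the union over $(P_1,P_2)\in\mathcal P$ of the nonnegative pairs with
$$L\le\min_s I(P_s,W_s),\qquad L_K\ge|I(P_1,W_1)-I(P_2,W_2)| .$$
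In Case 1, $n^{-1}\log M_n^*\to\max_{\mathcal P}\min_sI(P_s,W_s)>0$. In Case 4, no $(\epsilon,\delta)$-code exists for large $n$.

*Proof:* See Appendix C. ∎

The pairs in $\mathcal P$ with equal mutual informations form a convex set, because on $\mathcal P$ this equality is a linear condition. If the set is empty, every code needs a key of linear length. If it contains a non-deterministic pair, a key of length $o(n)$ supports a positive rate. After relabeling, the only other possibility is the following.

**Condition (A).** The only pair in $\mathcal P$ with $I(P_1,W_1)=I(P_2,W_2)$ is $(\mathbf 1_0,\mathbf 1_0)$.

So (A) describes exactly the channels for which a sublinear key permits covertness but not a positive rate. It always holds in Case 2, which is the setting of the main results of [1]. It also holds for some channels in Cases 1 and 3.

We will repeatedly use the following fact from linear programming.

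**Hoffman's bound [13].** Fix a finite system of linear equations and non-strict inequalities, with solution set $\mathcal S$. Let $r(\gamma)$ be the largest amount by which $\gamma$ violates a constraint. If $\mathcal S\ne\emptyset$, then $\operatorname{dist}(\gamma,\mathcal S)\le C\,r(\gamma)$ for all $\gamma$. If $\mathcal S=\emptyset$, then $\inf_\gamma r(\gamma)>0$, by Farkas' lemma.

## III. Main Results

Let $Q_0\triangleq W_1(\cdot|0)$, let $\mathcal Y_0$ be its support, and let $\mathcal Y_\infty\triangleq\mathcal Y\setminus\mathcal Y_0$. Put $\bar Q=Q_0$ on $\mathcal Y_0$ and $\bar Q=1$ on $\mathcal Y_\infty$. Let $\mathcal X_s'$ be the set of inputs whose row in $W_s$ differs from $Q_0$. For $\gamma=(\gamma_1,\gamma_2)$ with $\gamma_s\in[0,\infty)^{\mathcal X_s'}$, define the linear functions
$$\nu_s\triangleq\sum_x\gamma_s(x)\big(W_s(\cdot|x)-Q_0\big),\qquad \mu_s\triangleq\sum_{y\in\mathcal Y_\infty}\nu_s(y),$$
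$$G_s\triangleq\sum_{x,y}\gamma_s(x)W_s(y|x)\log\frac{W_s(y|x)}{\bar Q(y)} .$$
Also define
$$\|v\|^2\triangleq\sum_{y\in\mathcal Y_0}\frac{v(y)^2}{Q_0(y)},\qquad \Gamma\triangleq\{\gamma\ge0:\nu_1=\nu_2\text{ on }\mathcal Y_\infty\},\qquad \Gamma_\delta\triangleq\{\gamma\in\Gamma:\|\nu_1-\nu_2\|\le d\}.$$

We call the channel *singular* if $\mu_1>0$ for some $\gamma\in\Gamma$, and *regular* otherwise. In a singular channel, the two states can emit outputs outside the support of $Q_0$ at matching rates. Set
$$(a_n,J_s)\triangleq\begin{cases}(\sqrt n,\ G_s)&\text{if the channel is regular},\\ (\sqrt n\log n,\ \mu_s/2)&\text{if it is singular}.\end{cases}$$

### A. The Throughput-Key Region

**Theorem 1.** Assume (A). For all $\epsilon,\delta\in(0,1)$, a nonnegative pair $(L,L_K)$ is achievable at scale $(a_n,\sqrt n)$ if and only if some $\gamma\in\Gamma_\delta$ satisfies
$$L\le\min\{J_1,J_2\},\qquad L_K\ge|G_1-G_2|. \tag{2}$$

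*Proof:* We first construct the codes. For the converse, we show that on the overlap the pair of codeword types is close to a polyhedron, and then use the direction that separates this polyhedron from the origin.

*Preparations:* Suppose that $|\gamma_s|\le1$, and let $P_s=\gamma_s+(1-|\gamma_s|)\mathbf 1_0$. Then $P_sW_s=Q_0+\nu_s$ and
$$I(P_s,W_s)=G_s-\sum_y(Q_0+\nu_s)(y)\log\frac{(Q_0+\nu_s)(y)}{\bar Q(y)}. \tag{3}$$
By (A) and scaling, the equations $\nu_1=\nu_2$ and $G_1=G_2$ force $\gamma=0$. Compactness and homogeneity now give
$$|\gamma|\le C\big(\|\nu_1-\nu_2\|_1+|G_1-G_2|\big)\qquad\text{for all }\gamma\ge0. \tag{4}$$

*Achievability:* Let $P_{s,n}\triangleq\gamma_s/\sqrt n+(1-|\gamma_s|/\sqrt n)\mathbf 1_0$, and write $I_s=I(P_{s,n},W_s)$.

**Lemma 3.** For fixed $\gamma\in\Gamma$,
$$d_{\rm TV}\big((Q_0+\nu_1/\sqrt n)^{\times n},(Q_0+\nu_2/\sqrt n)^{\times n}\big)\to2\Phi\big(\tfrac12\|\nu_1-\nu_2\|\big)-1 .$$
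Moreover, $\Delta_{W_s}=o(\sqrt n)$ and
$$nI_s=\sqrt n\,\big(G_s+\tfrac12\mu_s\log n+h\big)+O(1),\qquad h\triangleq\sum_{y\in\mathcal Y_\infty}\nu_1(y)\big(1-\log\nu_1(y)\big).$$

*Proof:* See Appendix D. ∎

Take $\gamma\in\Gamma$ with $\|\nu_1-\nu_2\|<d$. Apply Lemma 1 in each state with
$$M=\max\big\{1,\big\lfloor e^{\min_s(nI_s-2\Delta_{W_s})}\big\rfloor\big\},\qquad K=\big\lceil e^{\max_s(nI_s+2\Delta_{W_s})}/M\big\rceil. \tag{5}$$
By Lemma 3, this gives an $(\epsilon,\delta)$-code for large $n$. We have $\mu_1=\mu_2$, and in the regular case $\mu_s=h=0$. Therefore
$$\log M=a_n\big(\min_sJ_s+o(1)\big),\qquad \log K\le\sqrt n\,\big(|G_1-G_2|+o(1)\big).$$
If $\|\nu_1-\nu_2\|=d$, use $t\gamma$ and let $t\uparrow1$. This part of the proof needs a common off-symbol but not (A).

*Codeword Types on the Overlap:* Now take any codes achieving $(L,L_K)$. In the coupling, let $\sqrt n\,\gamma_s(x)$ be the number of occurrences of $x\in\mathcal X'_s$ in $X_s^n$. Then $\gamma$, $\nu_s$, $G_s$ and $J_s$ are random.

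**Lemma 4.** On the overlap:

1. $|\gamma|\le C\omega$;
2. $|\nu_1(y)-\nu_2(y)|\le n^{-1/5}$ for all $y\in\mathcal Y_\infty$;
3. $|G_1-G_2|\le n^{-1/2}\log K+o(1)$;
4. $J_s\ge a_n^{-1}\log M-o(1)$ for $s=1,2$.

*Proof:* See Appendix E. ∎

Consider the polyhedron
$$\mathcal S\triangleq\{\gamma\in\Gamma:\ J_1\ge L,\ J_2\ge L,\ |G_1-G_2|\le L_K\}.$$
On the overlap, the random vector $\gamma$ violates its constraints by at most $o(1)$. By Hoffman's bound, $\mathcal S$ is nonempty and $\operatorname{dist}(\gamma,\mathcal S)=o(1)$ on the overlap.

*The Separating Statistic:* The image of $\mathcal S$ under $\gamma\mapsto\nu_1-\nu_2$ is a polyhedron. Its elements vanish on $\mathcal Y_\infty$ and have total mass zero. Let $v^*$ be its element of least norm, and let $d^*=\|v^*\|$. It remains to show that $d^*\le d$, so assume that $d^*>0$.

Define $T=v^*/(d^*Q_0)$ on $\mathcal Y_0$ and $T=0$ on $\mathcal Y_\infty$. Then $\mathbb E_{Q_0}T=0$ and $\mathbb E_{Q_0}T^2=1$. The nearest point property gives
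$$\sum_yT(y)\big(\nu_1(y)-\nu_2(y)\big)\ge d^*\qquad\text{for all }\gamma\in\mathcal S. \tag{6}$$
Let
$$\xi_s\triangleq\frac1{\sqrt n}\sum_{i=1}^nT(Y_{s,i})-\sum_yT(y)\nu_s(y).$$
Condition on a codeword with $|\gamma_s|\le C\omega$. Then $\sqrt n\,\xi_s$ is a centered sum of $n$ independent, uniformly bounded terms. All but $o(n)$ of them have variance one. By the Berry–Esseen theorem, the conditional distribution function of $\xi_s$ tends to $\Phi$, uniformly over such codewords.

On the overlap the two outputs agree, so (6) gives $\xi_2-\xi_1\ge d^*-o(1)$. Hence
$$\begin{aligned}1-\delta-o(1)&\le\mathbb P\big(|\gamma_1|\le C\omega,\ \xi_1\le-\tfrac{d^*}2+o(1)\big)+\mathbb P\big(|\gamma_2|\le C\omega,\ \xi_2\ge\tfrac{d^*}2-o(1)\big)\\&\le2\Phi(-d^*/2)+o(1).\end{aligned}$$
Letting $n\to\infty$ yields $d^*\le d$. ∎

**Corollary 1.** Suppose that $W_1(\cdot|0)=W_2(\cdot|0)=Q_0$ and that all rows are absolutely continuous with respect to $Q_0$. Then the inner bound in Theorem 1 of [1], [2] equals $\mathcal L^*_{\rm TV}(\epsilon,\delta)$ for all $\epsilon,\delta\in(0,1)$.

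*Proof:* Write $\gamma_s=|\gamma_s|\bar P_s$. Then $G_s=|\gamma_s|D(W_s\|Q_0|\bar P_s)$, and $\|\nu_1-\nu_2\|^2$ is the quantity $\Omega$ of [1]. So (2) is their inner bound, and under (A) the claim is Theorem 1. If (A) fails, (3) provides $\gamma\neq0$ with $\nu_1=\nu_2$ and $G_1=G_2>0$. The multiples of this $\gamma$ show that the inner bound is the whole quadrant. ∎

For binary inputs the region has a closed form. Let $\tilde Q_s=W_s(\cdot|1)$ and $D_s=D(\tilde Q_s\|Q_0)$, and put
$$a=\frac{\chi_2(\tilde Q_1\|Q_0)}{D_1^2},\qquad b=\frac{\chi_2(\tilde Q_2\|Q_0)}{D_2^2},\qquad c=\frac{\mathbb E_{Q_0}\big[(\tilde Q_1/Q_0-1)(\tilde Q_2/Q_0-1)\big]}{D_1D_2},$$
where $\chi_2$ is the chi-squared divergence. Label the states so that $b\le a$, and let $A=a+b-2c$.

**Corollary 2.** In Case 2, with binary inputs and absolute continuity, the largest throughput for a given $L_K$ is
$$L=\frac{(c-b)k+\sqrt{Ad^2-(ab-c^2)k^2}}{A},\qquad k=\begin{cases}0,&c\le b,\\[1mm] \min\Big\{L_K,\ \dfrac{d\,(c-b)}{\sqrt{b(ab-c^2)}}\Big\},&c>b.\end{cases} \tag{7}$$

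*Proof:* The covertness constraint is $aG_1^2-2cG_1G_2+bG_2^2\le d^2$. Case 2 gives $c<\sqrt{ab}\le a$, so $A>0$ and taking $G_1>G_2$ never helps. Put $G_1=L$ and $G_2=L+k$ with $0\le k\le L_K$. The constraint becomes $AL^2-2(c-b)Lk+bk^2\le d^2$. If $c\le b$, then $k=0$ is best. Otherwise, the larger root in $L$ is concave in $k$, and its derivative vanishes at $k=d(c-b)/\sqrt{b(ab-c^2)}$. ∎

### B. The Optimal Throughput with an Unrestricted Key

Proposition 1 covers Cases 1 and 4. The next theorem covers the other two.

**Theorem 2.** For all $\epsilon,\delta\in(0,1)$,
$$\lim_{n\to\infty}\frac{\log M_n^*}{a_n}=\begin{cases}\sup_{\gamma\in\Gamma_\delta}\min\{J_1,J_2\}&\text{in Case 2},\\[1mm] \sup_{\gamma\in\Gamma_\delta}J_1&\text{in Case 3},\end{cases}$$
and the limit is finite.

*Proof:* See Appendix F. ∎

The limit is positive for every singular channel. For a regular channel, it is positive exactly when state 1, and in Case 2 also state 2, has a row other than $Q_0$ that is supported in $\mathcal Y_0$.

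### C. Several States and a Separate Channel to the Adversary

Now let $s$ range over a finite set with at least two elements. In state $s$ the receiver observes the output of $W_s$, and the adversary observes the output $Z^n$ of $V_s$. The inputs are finite and the output spaces are arbitrary. We write $Q_s^n$ for the distribution of $Z^n$, and require $d_{\rm TV}(Q_s^n,Q_t^n)\le\delta$ for all $s,t$. We make two assumptions:

- Every two adversary channels are in Case 2, with $V_s(\cdot|0)=Q_0$ for all $s$.
- The divergences $\chi_2(V_s(\cdot|x)\|Q_0)$ and $\chi_2(W_s(\cdot|x)\|W_s(\cdot|0))$ are finite.

Let $\theta_{s,x}=dV_s(\cdot|x)/dQ_0-1$. These functions span a finite-dimensional subspace $\mathcal F$ of $L^2(Q_0)$. Let $N$ be a standard Gaussian vector in $\mathcal F$. For $\gamma_s\ge0$ indexed by $x\ne0$, define
$$\theta_s(\gamma_s)=\sum_x\gamma_s(x)\theta_{s,x},\qquad G_s=\sum_x\gamma_s(x)D(V_s(\cdot|x)\|Q_0),$$
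$$B_s=\sum_x\gamma_s(x)D(W_s(\cdot|x)\|W_s(\cdot|0)).$$
For a probability measure $\pi$, let $\mathcal N_s(\pi)$ be the distribution of $\theta_s(\gamma_s)+N$, where $\gamma_s\sim\pi$ is independent of $N$.

**Theorem 3.** A nonnegative pair $(L,L_K)$ is achievable at scale $(\sqrt n,\sqrt n)$ if and only if there are $L'\ge L$ and probability measures $\pi_s$ on the polytopes
$$\mathcal A_s\triangleq\{\gamma_s\ge0:\ B_s\ge L',\ G_s\le L'+L_K\}$$
such that $d_{\rm TV}(\mathcal N_s(\pi_s),\mathcal N_t(\pi_t))\le\delta$ for all $s,t$.

For two states, point masses suffice. The region is then the union, over $\|\theta_1(\gamma_1)-\theta_2(\gamma_2)\|_{L^2(Q_0)}\le d$, of the nonnegative pairs with
$$L\le\min_sB_s,\qquad L_K\ge\max_sG_s-\min_sB_s .$$

*Proof:* See Appendix G. ∎

Inequality (1) is not available here, since the receiver and the adversary see different outputs. The following lemma takes its place. It says that hiding the state forces a weak form of hiding the transmission.

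**Lemma 5.** Let $q_s=dQ_s^n/dQ_0^{\times n}$. For $s\neq t$, we have $\log q_s(Z^n)\le C\log n$ on the overlap of $Q_s^n$ and $Q_t^n$.

*Proof:* See Appendix H. ∎

### D. Examples

*A channel on which the key matters.* Let $Q_0=(\frac13,\frac13,\frac13)$, $\tilde Q_1=(\frac12,\frac13,\frac16)$ and $\tilde Q_2=(1,0,0)$. Then $a\approx21.91$, $b\approx1.657$ and $c\approx5.219$. By (7), the optimal throughput rises strictly from about $0.276\,d$ at $L_K=0$ to about $0.427\,d$ at $L_K\approx0.918\,d$. It is constant thereafter.

*The Gaussian channel of [1].* Let $Q_0=\mathcal N(0,\sigma_0^2)$ and $\tilde Q_s=\mathcal N(1,\sigma_s^2)$, with $\sigma_1^2\ne\sigma_2^2$. Distinct Gaussian densities are linearly independent, so Case 2 holds. The chi-squared divergences are finite when $0<\sigma_s^2<2\sigma_0^2$. By Theorem 3 with $V_s=W_s$, formula (7) gives the exact region throughout this range. The result in [1] assumed $\sigma_s^2\le\frac43\sigma_0^2$, $D_1=D_2$ and a correlation condition.

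*The singular channel of [1, Sec. III-D].* Let $Q_0=(\frac12,\frac12,0)$, $\tilde Q_1=(0,\frac12,\frac12)$ and $\tilde Q_2=(\frac12,0,\frac12)$. Here $\Gamma$ consists of the pairs $\gamma_1=\gamma_2=u$. For such a pair, $\|\nu_1-\nu_2\|=u$, $\mu_s=u/2$ and $G_1=G_2$. Hence
$$\log M_n^*=\Big(\tfrac12\Phi^{-1}\big(\tfrac{1+\delta}2\big)+o(1)\Big)\sqrt n\log n,$$
and a key of length $o(\sqrt n)$ suffices.

The achievable constant stated in [1] is $\frac12\sqrt{\log(1/(1-\delta))}$, which exceeds this optimum for small $\delta$. The Bhattacharyya estimate used there actually gives distance $\sqrt\delta$ for that choice. Replacing $\delta$ by $\delta^2$ corrects the constant, which then lies below the optimum.

*Three states can require mixtures.* Let $V_s=W_s$, and let $Q_0$ be uniform on seven letters. Choose linearly independent, mean-zero functions $f_1,f_2,f_3$ bounded by $\frac12$. Give state $s$ two nonzero inputs, labeled by $j\in\{1,2,3\}\setminus\{s\}$. Choose the six functions $\theta_{s,j}$ to be linearly independent, with $\|\theta_{s,j}-f_j\|_{L^2(Q_0)}\le\eta$.

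The three cones spanned by $\{f_j:j\ne s\}$ have only the origin in common. So the throughput obtained from point masses is bounded uniformly in small $\eta$.

Instead, let $\pi_s$ put weight $u$ on one of the two inputs, chosen at random. Any two states then have components of probability $\frac12$ whose means are within $2u\eta$. Their distance is therefore at most
$$\tfrac12+\tfrac12\big(2\Phi(u\eta)-1\big)=\Phi(u\eta).$$
For $\delta>\frac12$ and large enough $L_K$, the choice $u=\Phi^{-1}(\delta)/\eta$ gives a throughput of order $1/\eta$.

## IV. Conclusion

The inner bound of [1] is the exact throughput-key region, and the region does not depend on the maximum error probability. The same converse handles outputs outside the support of $Q_0$, and gives the optimal throughput of every two-state DMC. For several states, the square-root region is an optimization over finite-dimensional Gaussian mixtures.

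We have not addressed second-order terms, a nonvanishing *average* error probability, or singular outputs with more than two states. When the limit in Theorem 2 is zero, the precise growth of $M_n^*$ also remains open.

## Appendix A: Proof of Lemma 1

Draw $MK$ codewords independently from $P_n^{\times n}$. Let $\imath^n_W$ and $\imath_V^n$ be the $n$-letter information densities. For every $\tau$, Shannon's bound [14, Thm. 2] and the soft covering lemma [15, Cor. VII.2] give
$$\mathbb E[\text{average error}]\le\mathbb P(\imath_W^n\le\tau)+(M-1)e^{-\tau},$$
$$\mathbb E\big[d_{\rm TV}(Q^n,(P_nV)^{\times n})\big]\le\mathbb P(\imath_V^n>\tau)+\tfrac12\sqrt{e^\tau/(MK)} .$$
Take $\tau=nI(P_n,W)-\Delta_W$ in the first bound and $\tau=nI(P_n,V)+\Delta_V$ in the second. By Chebyshev's inequality, both are $O(\log^{-2}n)$. So, for some codebook, the average error and the distance are both at most $\alpha^3$.

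By Markov's inequality, at least $\lceil(1-\alpha)K\rceil$ keys have average error at most $\alpha^2$. Under each of these keys, at least $\lceil(1-\alpha)M\rceil$ messages have error at most $\alpha$. Keep exactly these numbers of keys and messages, and relabel them. At most a fraction $2\alpha$ of the indices is removed, so the output distribution moves by at most $2\alpha$. ∎

## Appendix B: Proof of Lemma 2

In this appendix $x$ and $y$ denote sequences, $x(u)$ is the codeword with index $u$, and $\Delta=\sqrt D\log^2n$. Define a smoothed channel and a measure of total mass at most one by
$$\tilde W\triangleq\Big(1-\frac1n\Big)W+\frac1{n|\mathcal Y|},\qquad \tilde R(y)\triangleq\frac1{MK}\sum_{u\in\mathcal C}\tilde W^n(y|x(u)).$$
For $n\ge2$ we have $W^n\le4\tilde W^n$. Fix $u\in\mathcal C$, put $x=x(u)$, and let $Y\sim W^n(\cdot|x)$. Define
$$F(y)\triangleq\log\frac{\tilde R(y)}{\tilde W^n(y|x)} .$$

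*Step 1: A Variance Bound.* Let $\pi_y$ be the distribution on $\mathcal C$ with $\pi_y(v)$ proportional to $\tilde W^n(y|x(v))$. Put $p_i(y)=\pi_y\{v:x_i(v)\ne x_i\}$. The diameter assumption gives $\sum_ip_i(y)\le D$. If $y'$ differs from $y$ only in coordinate $i$, then
$$F(y')-F(y)=\log\sum_{v\in\mathcal C}\pi_y(v)\,\frac{\tilde W(y_i'|x_i(v))\,\tilde W(y_i|x_i)}{\tilde W(y_i|x_i(v))\,\tilde W(y_i'|x_i)} .$$
The fraction equals one when $x_i(v)=x_i$, and it is always at least $(n|\mathcal Y|)^{-2}$. Jensen's inequality therefore gives
$$F(y)-F(y')\le2p_i(y)\log(n|\mathcal Y|).$$
The Efron–Stein inequality [16, Thm. 3.1] states that
$$\operatorname{Var}F(Y)\le\sum_i\mathbb E\big[(F(Y)-F(Y^{(i)}))_+^2\big],$$
where $Y^{(i)}$ is $Y$ with coordinate $i$ independently resampled. Since $p_i^2\le p_i$, we obtain $\operatorname{Var}F(Y)\le4D\log^2(n|\mathcal Y|)$. Thus
$$\mathbb P\big(|F(Y)-\mathbb EF(Y)|>\Delta/3\big)=O(\log^{-2}n). \tag{8}$$

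*Step 2: Locating the Mean.* Let $\mathcal D_u$ be the decoding set of $u$. Decoding sets with the same key are disjoint. Hence at most a fraction $1/n$ of all indices have $\tilde R(\mathcal D_u)>n/M$. For every other $u\in\mathcal C$,
$$\mathbb P\Big(Y\in\mathcal D_u,\ F(Y)>\log\frac{n^2}M\Big)\le\frac{4M}{n^2}\tilde R(\mathcal D_u)\le\frac4n .$$
So $F(Y)\le\log(n^2/M)$ with probability at least $1-\epsilon-4/n$. For large $n$, (8) then forces $\mathbb EF(Y)\le\log(n^2/M)+\Delta/3$. Applying (8) again, we have
$$F(Y)\le\log(n^2/M)+2\Delta/3$$
outside an event of probability $O(\log^{-2}n)$.

*Step 3: Changing the Reference.* By Markov's inequality, $\tilde W^n(Y|x)\le nW^n(Y|x)$ with probability at least $1-1/n$. Now let the index be random. Since $\mathbb P(U\in\mathcal C,Y=y)\le4\tilde R(y)$, we have
$$\mathbb P\big(U\in\mathcal C,\ R(Y)>4n\tilde R(Y)\big)\le1/n .$$
Outside all these exceptional events, $U\in\mathcal C$ implies
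$$\frac{W^n(Y|x(U))}{R(Y)}\ge\frac{Me^{-2\Delta/3}}{4n^4}\ge Me^{-\Delta}$$
for large $n$, because $\Delta\ge\log^2n$. ∎

## Appendix C: Proof of Proposition 1

For achievability, fix $(P_1,P_2)\in\mathcal P$ and use Lemma 1 with (5). Here $\Delta_{W_s}=O(\sqrt n\log n)$, and both outputs approach the same product distribution.

For the converse, let $P_s$ be the type of $X_s^n$ and let $\hat Q$ be the type of $Y^n$. By Chebyshev's inequality, on the overlap,
$$\|\hat Q-P_sW_s\|_1\le n^{-1/3},\qquad\big|\log W_s^n(Y^n|X_s^n)+nH(W_s|P_s)\big|\le n^{2/3}.$$
Use (1) with all indices and $D=n$. By continuity of entropy,
$$|I(P_1,W_1)-I(P_2,W_2)|\le n^{-1}\log K+o(1).$$
Next, let $R$ be the average of $Q^{\times n}$ over all types $Q$. Then $R(Y^n)\ge(n+1)^{-|\mathcal Y|}e^{-nH(\hat Q)}$, and Lemma 2 gives
$$n^{-1}\log M\le I(P_s,W_s)+o(1).$$
For each large $n$, some pair of types satisfies all these inequalities. Every limit point of such pairs lies in $\mathcal P$. This proves the converse and the claim for Case 4. The last inequality does not involve $K$, which gives the claim for Case 1. ∎

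## Appendix D: Proof of Lemma 3

Write $Q_{s,n}=Q_0+\nu_s/\sqrt n$ and $v=\nu_1-\nu_2$. The first claim is trivial if $v=0$.

Otherwise, $\log(Q_{1,n}/Q_{2,n})$ is zero at those points of $\mathcal Y_\infty$ that have positive probability. On $\mathcal Y_0$ it equals $\log(1+v/(\sqrt nQ_{2,n}))=O(n^{-1/2})$. Since $\sum_yv(y)=0$, a Taylor expansion shows that its mean is $\pm\|v\|^2/(2n)+O(n^{-3/2})$. The sign is plus under $Q_{1,n}$ and minus under $Q_{2,n}$. Its variance under either distribution is $\|v\|^2/n+O(n^{-3/2})$.

By the Lindeberg central limit theorem, the $n$-letter log-likelihood ratio is positive with limiting probabilities $\Phi(\|v\|/2)$ and $\Phi(-\|v\|/2)$, respectively. Their difference is the limiting distance.

Next, apply (3) to $\gamma_s/\sqrt n$. The sum over $\mathcal Y_0$ is $-\mu_s/\sqrt n+O(1/n)$. The sum over $\mathcal Y_\infty$ is
$$n^{-1/2}\sum_{y\in\mathcal Y_\infty}\nu_s(y)\big(\log\nu_s(y)-\tfrac12\log n\big).$$
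This gives the formula for $nI_s$.

Finally, the information density is $O(n^{-1/2})$ when the input is $0$. It is $O(\log n)$ otherwise, which happens with probability $O(n^{-1/2})$. Hence $\Delta_{W_s}=O(n^{1/4}\log^2n)$. ∎

## Appendix E: Proof of Lemma 4

Let $N_s(y)$ be the number of occurrences of $y$ in $Y_s^n$, and let
$$\Lambda_s\triangleq\sum_i\log\frac{W_s(Y_{s,i}|X_{s,i})}{\bar Q(Y_{s,i})}.$$
Conditionally on $X_s^n$, the following hold:

- $N_s(y)$ has mean $nQ_0(y)+\sqrt n\,\nu_s(y)$ and variance at most $n$.
- For $y\in\mathcal Y_\infty$, its variance is at most $\sqrt n\,\mu_s\le\sqrt n\,|\gamma_s|$.
- $\Lambda_s$ has mean $\sqrt n\,G_s$ and variance at most $C\sqrt n\,|\gamma_s|\le Cn$, since off-symbols contribute zero.

On $\mathcal E$ we have $N_1=N_2$. Chebyshev's inequality therefore gives, on the overlap,
$$\|\nu_1-\nu_2\|_1\le\omega. \tag{9}$$
Also, on $\mathcal E$ the log-ratio in (1) equals $\Lambda_1-\Lambda_2$.

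*Step 1: A Rough Bound on the Weights.* Use (1) with all indices and $D=n$. Since $\log K=O(\sqrt n)$, Chebyshev's inequality for $\Lambda_s$ gives $|G_1-G_2|=O(\log^2n)$ on the overlap. By (4) and (9), $|\gamma|\le\log^3n$ on the overlap.

*Step 2: The Key.* Let $\mathcal C_s$ consist of the indices with $|\gamma_s|\le\log^3n$. Its diameter is at most $D=2\sqrt n\log^3n$, so now $\sqrt D\log^2n=o(\sqrt n)$. For these codewords, $\Lambda_s$ and the counts $N_s(y)$ with $y\in\mathcal Y_\infty$ have standard deviation $O(n^{1/4}\log^{3/2}n)$. On the overlap, they are therefore within $\frac12n^{3/10}$ of their conditional means.

This proves claim 2. Together with (1), it proves claim 3. Claim 1 then follows from (4) and (9).

*Step 3: The Message.* Put $\lambda=1/(\sqrt n\log n)$ and $Q_*=(1-\lambda)Q_0+\lambda/|\mathcal Y|$. Apply Lemma 2 to $\mathcal C_s$ with $R=Q_*^{\times n}$. On the overlap,
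$$\begin{aligned}\log M&\le\Lambda_s-n\log(1-\lambda)+\log\frac{|\mathcal Y|}\lambda\sum_{y\in\mathcal Y_\infty}N_s(y)+o(\sqrt n)\\&\le\sqrt n\,\Big(G_s+\mu_s\big(\tfrac12\log n+C\omega\big)+o(1)\Big).\end{aligned}$$
In the singular case, divide by $\sqrt n\log n$ and use $|\gamma_s|\le C\omega$.

In the regular case, $\mu_s$ vanishes on $\Gamma$. Claim 2 and Hoffman's bound for $\Gamma$ then give $\mu_s=O(n^{-1/5})$. So the term containing $\mu_s$ is $o(1)$. This proves claim 4 in both cases. ∎

## Appendix F: Proof of Theorem 2

Let $\mathcal X^\circ$ be the union of the supports of all $P_2$ with $P_2W_2=Q_0$. By convexity, one such distribution $P^\circ$ has support exactly $\mathcal X^\circ$. The rows indexed by $\mathcal X^\circ$ are supported in $\mathcal Y_0$. In Case 2, $\mathcal X^\circ=\{0\}$.

*Achievability:* Case 2 follows from Theorem 1. In Case 3, keep $P_{1,n}$ and take
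$$P_{2,n}=\gamma_2/\sqrt n+(1-|\gamma_2|/\sqrt n)P^\circ .$$
The outputs are still $Q_0+\nu_s/\sqrt n$, so the distance in Lemma 3 is unchanged. Now $I_2\to I(P^\circ,W_2)>0$ and $\Delta_{W_2}=o(n)$. Hence state 1 attains the minimum in (5), and $\log M/a_n\to J_1$.

*Converse:* Suppose that $\gamma\ge0$ satisfies $\nu_1=\nu_2$. The two input distributions just used then form a pair in $\mathcal P$. Hence $\gamma_1=0$, and $\gamma_2$ vanishes outside $\mathcal X^\circ$. Hoffman's bound gives, for all $\gamma\ge0$,
$$|\gamma_1|+\sum_{x\notin\mathcal X^\circ}\gamma_2(x)\le C\|\nu_1-\nu_2\|_1. \tag{10}$$
In particular, the suprema in the theorem are finite.

Suppose that $\log M\ge La_n$ along a subsequence. Inequality (9) holds for every key length. So, on the overlap, the left side of (10) is at most $C\omega$, and the same is true of $\mu_1$, $\mu_2$ and $\|\nu_2\|_1$. The arguments in Appendix E now give claim 2 of Lemma 4. They also give claim 4 for $s=1$, and in Case 2 for $s=2$.

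Let $\mathcal S$ be the set of $\gamma\in\Gamma$ with $J_s\ge L$ for these values of $s$. We repeat the separation argument of Theorem 1 with this polyhedron. The only step that needs a new justification is the Gaussian limit of $\xi_2$ in Case 3, where the codewords may be dense.

Let $t(x)=\sum_yT(y)W_2(y|x)$. Increasing $\gamma_2(x)$ for $x\in\mathcal X^\circ\cap\mathcal X_2'$ preserves $\mathcal S$, so (6) forces $t(x)\le0$ for such $x$. A row equal to $Q_0$ has $t(x)=0$. Since $\sum_xP^\circ(x)t(x)=\mathbb E_{Q_0}T=0$, it follows that $t=0$ on $\mathcal X^\circ$.

Now condition on a codeword of type $P$ that satisfies the preceding bounds for state 2. Then
$$\operatorname{Var}\xi_2=\sum_yT(y)^2\Big(Q_0(y)+\frac{\nu_2(y)}{\sqrt n}\Big)-\sum_{x\notin\mathcal X^\circ}P(x)t(x)^2=1+O\Big(\frac\omega{\sqrt n}\Big).$$
The Berry–Esseen theorem applies as before, and we conclude that $\mathcal S\cap\Gamma_\delta\ne\emptyset$. ∎

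## Appendix G: Proof of Theorem 3

*Preparations:* Let $(e_j)$ be an orthonormal basis of $\mathcal F$. Define
$$\varphi(z)=\sum_je_j(z)\,e_j\in\mathcal F,\qquad\Theta_n=n^{-1/2}\sum_i\varphi(Z_i).$$
Under $Q_0$, the vector $\varphi$ has mean zero and identity covariance. Under $V_s(\cdot|x)$ it is integrable, with mean $\theta_{s,x}$.

The inequality $u\log^2u\le(u-1)^2$ shows that each single-letter log-likelihood ratio against the off-symbol has a finite second moment. Case 2 and compactness give, for $s\ne t$ and any norm on $\mathcal F$,
$$|\gamma_s|+|\gamma_t|\le C\,\|\theta_s(\gamma_s)-\theta_t(\gamma_t)\|. \tag{11}$$
Case 2 also gives $V_s(\cdot|x)\neq Q_0$ for $x\ne0$. Hence $|\gamma_s|\le CG_s$.

*Achievability:* Fix $\beta\in(0,1)$ and multiply every $\gamma_s$ by $\beta$. Up to a rescaling of $\mathcal F$, this convolves all the mixtures with the same nondegenerate Gaussian. Convolution with a strictly positive density strictly decreases every nonzero total variation distance. So all distances are now below $\delta$.

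They remain below $\delta$ if each $\pi_s$ is replaced by a sufficiently good weak approximation that is uniform on a list $\gamma_{s,1},\dots,\gamma_{s,r}\in\mathcal A_s$.

For each $(s,j)$, use the input distribution that equals $\beta\gamma_{s,j}/\sqrt n$ away from the symbol $0$. The chi-squared assumptions and the inequality above give
$$nI(P_n,W_s)=\beta\sqrt nB_s+O(1),\qquad nI(P_n,V_s)=\beta\sqrt nG_s+O(1),$$
and $\Delta_{W_s},\Delta_{V_s}=O(n^{1/4}\log n)$. So Lemma 1 applies to every $(s,j)$ with the common values
$$M=\big\lceil e^{\beta^2L'\sqrt n}\big\rceil,\qquad K=\big\lceil e^{(L_K+(1-\beta^2)L'+1-\beta)\sqrt n}\big\rceil .$$
An extra key with $r$ values selects $j$. Then $Q_s^n$ is within $o(1)$ of an average of $r$ product distributions. Their densities with respect to $Q_0^{\times n}$ are
$$\prod_i\big(1+\theta(Z_i)/\sqrt n\big),\qquad \theta=\beta\theta_s(\gamma_{s,j}).$$

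Under $Q_0^{\times n}$, square integrability gives $\max_i|\theta(Z_i)|/\sqrt n\to0$ in probability. By a Taylor expansion, the law of large numbers and the central limit theorem, these densities converge jointly in distribution to $\exp(\langle\theta,N\rangle-\|\theta\|^2/2)$. The densities and their limits are nonnegative and have mean one, so the densities are uniformly integrable. The pairwise distances therefore converge to those of the Gaussian mixtures, which are below $\delta$. Finally, let $\beta\uparrow1$.

*Converse, Step 1: Weights.* Define the random $\gamma_s$ from the codeword type as before, and couple any two states $s\neq t$. Since $\mathcal F$ is finite-dimensional, there are finitely many bounded functions $T_l$ for which $\max_l|\langle T_l,\cdot\rangle|$ is a norm on $\mathcal F$.

Given the codeword, $n^{-1/2}\sum_i(T_l(Z_i)-\mathbb E_{Q_0}T_l)$ has mean $\langle T_l,\theta_s(\gamma_s)\rangle$ and bounded variance. Chebyshev's inequality and (11) give
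$$\mathbb P(\mathcal E,\ |\gamma_s|>u)\le C/u^2\qquad(u>0). \tag{12}$$

*Step 2: Reliability.* Let $R=W_s(\cdot|0)^{\times n}$. For all but a fraction $1/n$ of the indices, the decoding set has $R$-probability at most $n/M$. Take such an index with $|\gamma_s|\le\log n$. By Chebyshev's inequality, its log-likelihood ratio against $R$ is at most $\sqrt nB_s+n^{1/3}$ with probability $1-o(1)$. Hence
$$1-\epsilon-o(1)\le e^{\sqrt nB_s+n^{1/3}}\,n/M,$$
and so
$$\log M\le\sqrt nB_s+2n^{1/3}. \tag{13}$$
Taking $u$ to be a large constant in (12) shows that $\log M=O(\sqrt n)$. Pass to a subsequence on which $\log M/\sqrt n\to L'\ge L$.

*Step 3: The Key.* We have $\prod_i(1+\theta_{s,X_i}(Z_i))\le MK\,q_s(Z^n)$. By (12) and Chebyshev's inequality, the logarithm of the left side is at least $\sqrt nG_s-n^{1/3}$ on the overlap. Lemma 5 now gives $G_s\le L'+L_K+o(1)$ on the overlap.

Together with (13), this yields a sequence $\eta_n\to0$ with the following property. Call a codeword *good* if $B_s\ge L'-\eta_n$ and $G_s\le L'+L_K+\eta_n$. Then, for every pair of states, both codewords are good on the overlap.

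*Step 4: Passing to the Limit.* Good codewords have bounded $|\gamma_s|$. Along a further subsequence, the distribution of $\gamma_s$ restricted to good codewords converges weakly to a measure $\pi_s^0$ on $\mathcal A_s$ of mass at most one.

Given a good codeword, $\Theta_n-\theta_s(\gamma_s)$ converges in distribution to $N$, uniformly in the codeword. Indeed, the central limit theorem applies to the off-symbol positions. The centered sum over the other $O(\sqrt n)$ positions is $o(\sqrt n)$ in $L^1$, by the law of large numbers. So the distribution of $\Theta_n$ restricted to good codewords converges weakly to $\mathcal N_s(\pi_s^0)$, where $\mathcal N_s$ is extended linearly.

For $s\ne t$, consider the measures $\mathbb P(\Theta_n\in\cdot\,,\ \mathcal E,\ \text{both codewords good})$. They have mass at least $1-\delta-o(1)$. They are dominated by both restricted distributions, so they are tight. A weak limit point has mass at least $1-\delta$ and is dominated by both $\mathcal N_s(\pi_s^0)$ and $\mathcal N_t(\pi_t^0)$.

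In particular, each $\mathcal A_s$ is nonempty. Complete each $\pi_s^0$ to a probability measure $\pi_s$ on $\mathcal A_s$. The resulting mixtures are pairwise within distance $\delta$.

*Two States:* Let $d^*$ be the distance between the compact convex sets $\theta_1(\mathcal A_1)$ and $\theta_2(\mathcal A_2)$. If $d^*>0$, test with the hyperplane that bisects a nearest pair of points. This shows that any two mixtures are at distance at least $2\Phi(d^*/2)-1$. Point masses at the nearest pair attain this value. Taking $L'=\min_sB_s$ gives the stated region. ∎

## Appendix H: Proof of Lemma 5

In state $s$, the conditional density of $Z_i$ given $Z^{i-1}$ is $q_{s,i}=1+\theta_s(p_{s,i})$. Here $p_{s,i}(x)=\mathbb P(X_i=x|Z^{i-1})$ for $x\neq0$, and we set $p_{s,i}=0$ on pasts of density zero. Define the following functions of the past:
$$h_i=1-\int\sqrt{q_{s,i}\,q_{t,i}}\,dQ_0,\qquad c_i=\int q_{s,i}^2\,dQ_0-1 .$$
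By (11) with the $L^1(Q_0)$ norm,
$$c_i\le C|p_{s,i}|^2\le C\|q_{s,i}-q_{t,i}\|_{L^1}^2\le Ch_i .$$

Integrate over the coordinates from last to first, using $(1-h)e^h\le1$ and $(1+c)e^{-c}\le1$. This gives
$$\int\sqrt{q_sq_t}\;e^{\sum_ih_i}\,dQ_0^{\times n}\le1,\qquad\int q_s^2\;e^{-\sum_ic_i}\,dQ_0^{\times n}\le1 .$$

On $\mathcal E$, the common output has density $\min\{q_s,q_t\}\le\sqrt{q_sq_t}$. The first bound therefore gives
$$\mathbb P\Big(\mathcal E,\ \sum_ih_i>\log n\Big)\le\frac1n .$$
The second bound and Markov's inequality give
$$Q_s^n\Big(\log q_s>\sum_ic_i+\log n\Big)\le\frac1n .$$
Since $\sum_ic_i\le C\sum_ih_i$, the lemma follows. ∎
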